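\documentclass[11pt,twoside,leqno]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The support genus of stabilized trefoils]{The support genus of
stabilized Legendrian trefoils via symplectic area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Wang proved that the maximal Legendrian right handed trefoil has
support genus one after any number $n\geq2$ of stabilizations of the same
sign. We give a short proof which uses neither Heegaard Floer homology nor
Wendl's theorem on fillings of planar contact manifolds. The lower bound
comes from comparing the areas of spheres in a blown-up ruled surface. The
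comparison applies to every Legendrian knot of support genus zero in the
standard three-sphere, and reproves Farkas's inequality $tb+|rot|\leq-1$.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

By the work of Giroux \cite{g02}, a contact structure on a closed oriented
three-manifold can be described by an open book decomposition; \cite{e06} is
an introduction to the subject. Legendrian knots fit into this description.
In the standard contact sphere $(S^3,\xi_{\rm std})$, each of them can be
placed on a page of a supporting open book \cite{ao01,p04}.

The least possible genus of a page is then a measure of complexity. Etnyre
and Ozbagci \cite{eo08} studied it for contact structures, and Onaran for
knots.

\begin{definition}[\cite{o09}]
The \emph{support genus} $sg(K)$ of a Legendrian knot $K$ in $(M,\xi)$ is the
least $g$ such that $K$ lies on a genus $g$ page of an open book supporting
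$\xi$, with page framing equal to contact framing.
\end{definition}

We write $tb$ and $rot$ for the Thurston-Bennequin invariant and the rotation
number, and $S_\pm$ for the two stabilizations, which change $(tb,rot)$ by
$(-1,\pm1)$. Onaran deduced from a theorem of Etnyre \cite{e04} that $tb>0$
forces $sg>0$ in $(S^3,\xi_{\rm std})$, and raised the following

\begin{question}[\cite{o09}]\label{q:onaran}
In $(S^3,\xi_{\rm std})$, does $tb(K)<0$ imply $sg(K)=0$?
\end{question}

Li and Wang \cite{lw12} showed that it does not. The purpose of this note is
to simplify the proof of their theorem. For the lower bound, we give a new
proof of a recent inequality of Farkas.

\begin{theorem}[{\cite[Theorem 1.1]{f26}}]\label{thm:ineq}
If $K$ is a Legendrian knot in $(S^3,\xi_{\rm std})$ with $sg(K)=0$, then
$$tb(K)+|rot(K)|\leq-1.$$
\end{theorem}

For the upper bound, a curve parallel to the binding is enough.

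\begin{theorem}\label{thm:page}
For each $n\geq2$ there is a Legendrian right handed trefoil in
$(S^3,\xi_{\rm std})$ with $tb=1-n$, $rot=-n$ and $sg\leq1$.
\end{theorem}

Together they give the main theorem of Li and Wang, and with it the answer to
Question \ref{q:onaran}.

\begin{theorem}[{\cite[Theorem 1.5]{lw12}}]\label{thm:main}
If $L$ is a Legendrian right handed trefoil in $(S^3,\xi_{\rm std})$ with
$tb(L)=1$, then $sg(S_+^n(L))=sg(S_-^n(L))=1$ for every $n\geq2$.
\end{theorem}

The proof in \cite{lw12} combines the Heegaard Floer groups of surgeries on
the trefoil with theorems on the contact invariant from \cite{p04} and
\cite{oss05}. This shows that some trefoil with the given $tb$ has positive
support genus, and a separate planar construction determines which ones do.
One can shorten that route by applying \cite[Corollary 1.5]{oss05} to the
surgered manifold, but the corollary rests on the same Floer theory.

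Farkas gives two proofs of Theorem \ref{thm:ineq}. Both start from Wendl's
theorem \cite{w10} that a planar open book extends to a Lefschetz fibration
on a filling, which requires the compactness and intersection theory of
punctured holomorphic curves. Both then need formulas expressing $tb$ and
$rot$ through the vanishing cycles. These are derived from \cite{dkk16,dk18}
in the first proof and from \cite{ggp20} in the second.

\vspace{10pt}

Our approach is to return to the tools that already settle the case $tb>0$.
Following Etnyre \cite[proof of Theorem 4.1]{e04}, we embed the trace of
Legendrian surgery in a blown-up ruled surface. Etnyre reads off the
intersection form from this embedding. We use in addition that the generator
of the second homology of the trace has symplectic area zero, and that each
component of a singular fiber has smaller area than a whole fiber. This
bounds the rotation number. No monodromy has to be factored and no formula
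involving vanishing cycles is needed. Holomorphic curves enter only through
McDuff's classical theorem on closed spheres.

\section{\textbf{Proof of Theorem \ref{thm:ineq}}}

We use three standard results.

\begin{enumerate}
\item[(A)] \emph{Legendrian surgery} (\cite{el90}, \cite[Proposition
2.3]{go98}). Attaching a two-handle to $B^4$ along a Legendrian knot $K$ with
framing $tb(K)-1$ gives an exact symplectic filling $(X,\omega)$ of the
Legendrian surgery on $K$. A generator $h$ of $H_2(X;\mathbb{Z})$ satisfies
$$h\cdot h=tb(K)-1,\qquad c_1(h)=rot(K),\qquad \omega(h)=0,$$
the last equality because $\omega$ is exact. If $K$ lies on a page of a
supporting open book and the two framings agree, then the surgered contact
manifold is supported by an open book with the same page
\cite[Theorem 2.3]{e04}.

\item[(B)] \emph{Capping off} (\cite[Theorems 1.1 and 1.3]{el04}). A
symplectic filling $X$ of a contact manifold supported by a planar open book
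embeds in a closed connected symplectic four-manifold $Z$, in such a way that
$Z\setminus X$ contains an embedded symplectic sphere $S$ with $S\cdot S=0$.
The sphere is a page whose boundary circles have been capped with disks.

\item[(C)] \emph{McDuff's theorem} (\cite{m90}; see \cite[Theorem D]{w18} for
this form). If a closed connected symplectic four-manifold $Z$ contains an
embedded symplectic sphere $S$ with $S\cdot S=0$, then $Z$ is a sphere bundle
over a closed oriented surface, blown up at $N\geq0$ points in distinct
fibers. The sphere $S$ is a regular fiber, and the $i$-th singular fiber
consists of two symplectic spheres $E_i$ and $E_i'$ of square $-1$.
\end{enumerate}

Let $sg(K)=0$. We may assume that $tb(K)\neq1$, since a stabilization of
suitable sign preserves $tb+|rot|$ and does not increase the support genus
\cite[Theorem 5.9]{o09}. (The knots $S_\pm^n(L)$ of Theorem \ref{thm:main}
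do not need this reduction.) Apply (A), (B) and (C) in turn, and regard $h$
as a class in $Z$. We use the same letter for a sphere and its homology
class.

The group $H_2(Z;\mathbb{Z})$ is generated by $S,E_1,\ldots,E_N$ and the
class of a section. Of these, only the section has nonzero intersection
number with $S$. Since $X$ is disjoint from $S$, we have $h\cdot S=0$, and so
$$h=\sum_{i=1}^N b_iE_i-aS$$
for some integers $a$ and $b_i$. As $E_i+E_i'=S$, exchanging the names of
$E_i$ and $E_i'$ reverses the sign of $b_i$ and otherwise changes only $a$.
Hence we may assume that every $b_i\geq0$. Put $b=\sum b_i$. The adjunction
formula gives $c_1(E_i)=1$ and $c_1(S)=2$, so the three equalities in (A)
become
\begin{equation}\label{eq:three}
1-tb(K)=\sum b_i^2,\qquad rot(K)=b-2a,\qquad
a=\sum b_i\,\frac{\omega(E_i)}{\omega(S)}.
\end{equation}

Since $tb(K)\neq1$, some $b_i$ is positive. Both $E_i$ and $E_i'$ have
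positive area, so each ratio $\omega(E_i)/\omega(S)$ lies strictly between
$0$ and $1$. The last equality in \eqref{eq:three} thus gives $0<a<b$, that
is, $1\leq a\leq b-1$. Therefore
$$|rot(K)|=|b-2a|\leq b-2\leq\sum b_i^2-2=-tb(K)-1,$$
which is the required inequality. \qed

\begin{remark}
The passage to the class $h$ and a similar final estimate appear in
\cite[Remark 3.3]{f26}, a proof which Farkas credits to a suggestion of
V\'ertesi. There the integers are the coefficients of a relation among
vanishing cycles. That an embedding in a rational surface controls the Chern
class of a planar filling is pointed out in \cite[Section 2]{ggp20}, with
reference to work of Gay and Stipsicz. The step added here is the area
equation in \eqref{eq:three}, which takes the place of Wendl's theorem.
\end{remark}

\section{\textbf{Proof of Theorem \ref{thm:page}}}

The fiber surface $F_0$ of the right handed trefoil is a plumbing of two
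positive Hopf bands. Let $F$ be the boundary connected sum of $F_0$ with
$n-1$ further positive Hopf bands, taken along disjoint arcs of
$\partial F_0$. Each sum is a positive stabilization, so $F$ is a page of an
open book supporting $\xi_{\rm std}$. It is a torus with $n$ holes. Its
boundary consists of the trefoil $B_0$ and $n-1$ meridians
$B_1,\ldots,B_{n-1}$, with $lk(B_0,B_i)=1$ and $lk(B_i,B_j)=0$ for distinct
$i,j\geq1$.

Let $\gamma_i$ be a curve in the interior of $F$ parallel to $B_i$, oriented
in the same way. Since $n\geq2$, each $\gamma_i$ is homologically nontrivial
in $F$. By Legendrian realization (see \cite{e06}), each $\gamma_i$, taken
one at a time, is Legendrian for some contact form adapted to the open book,
and its contact framing is then the page framing. Gray's theorem turns it
into a Legendrian knot $K_i$ in $(S^3,\xi_{\rm std})$ with $sg(K_i)\leq1$. We
show that the trefoil $K_0$ has the required invariants.

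A push-off of $\gamma_i$ normal to $F$ misses $F$, so its linking number with
$\partial F$ is zero. Hence the page framing of $\gamma_i$ is
$-\sum_{j\neq i}lk(B_i,B_j)$, and
$$tb(K_0)=1-n,\qquad tb(K_i)=-1\quad(i\geq1).$$
For $i\geq1$ the knot $K_i$ is an unknot, so Bennequin's inequality
$tb+|rot|\leq 2g-1$, where $g$ is the Seifert genus, gives $rot(K_i)=0$.

The Reeb field of an adapted form is transverse to the interior of $F$.
Projection along it identifies the contact planes with the tangent planes of
$F$, and fixes the tangent vectors of any Legendrian curve in $F$. A
trivialization of the contact planes over $S^3$ thus gives a trivialization
of $TF$, in which the tangent vector of $\gamma_i$ winds $rot(K_i)$ times. Up
to homotopy this is the same trivialization for all $i$, because the adapted
forms make up a connected set \cite{g02,e06} and $H^1(S^3;\mathbb{Z})=0$. By
the Poincar\'e-Hopf theorem, the winding numbers of the boundary components
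add up to $\chi(F)$. So
$$rot(K_0)=\sum_{i=0}^{n-1}rot(K_i)=\chi(F)=-n,$$
as claimed. \qed

\begin{remark}
Both devices in this section are familiar. Curves parallel to the boundary of
a stabilized page serve as Legendrian approximations of the binding in
\cite{v11}, and rotation numbers are computed as winding numbers on a page in
\cite[Section 3]{eo08}.
\end{remark}

\section{\textbf{Proof of Theorem \ref{thm:main}}}

Bennequin's inequality gives $rot(L)=0$, so $S_\pm^n(L)$ has $tb=1-n$ and
$rot=\pm n$. For both knots $tb+|rot|=1$, and Theorem \ref{thm:ineq} shows
that $sg(S_\pm^n(L))\geq1$.

By Etnyre and Honda \cite{eh01}, an oriented Legendrian torus knot in
$(S^3,\xi_{\rm std})$ is determined up to Legendrian isotopy by its knot
type, $tb$ and $rot$. Hence $S_-^n(L)$ is the knot of Theorem \ref{thm:page},
and $S_+^n(L)$ is the same knot with the opposite orientation. The support
genus does not depend on the orientation, so $sg(S_\pm^n(L))\leq1$. \qed

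\begin{remark}
Two further results of \cite{lw12} treat the torus knots $T(2,2k+1)$ with
$tb\geq0$ and certain twist knots. Neither was used above, and we do not
repeat the pages constructed for them. Given those pages, Theorem
\ref{thm:ineq} supplies the lower bound for the torus knots. It also replaces
the rotation number computation for the twist knots in
\cite[Section 3]{lw12}, since $sg=0$ and $tb=-1$ force $rot=0$.
\end{remark}

\end{document}
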